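\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\mbh}{M_{\rm BH}}
\newcommand{\fpbh}{f_{\rm PBH}}
\newcommand{\um}{\mu{\rm m}}

\begin{document}

\title{The Dark Dimension, Old Pulsars, and the Minimum Mass of Primordial Black Hole Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Swampland arguments point to an extra dimension of radius $R$ near a micron. Small black holes are then larger and colder than in four dimensions, and this has been used to extend the dark matter window of primordial black holes (PBHs) to much lower masses. We show that the larger horizon also allows neutron stars to capture these objects. We derive a lower bound on the drag felt by a black hole on the brane, and a relativistic lower bound on the capture rate that depends on the star only through its mass and radius. The drag bound is proved for collisionless matter and for two limiting fluid regimes, and we adopt it for nuclear matter. The survival of nearby old pulsars then requires $\fpbh \alt (\mbh/10^{15}\,{\rm g})(\um/R)$ for one dark dimension, and $\fpbh \alt \mbh/10^{17}\,{\rm g}$ for two of micron size. These limits hold however strongly Hawking radiation is suppressed. They remove eight orders of magnitude from the window of near-extremal 5D black holes and nine from that of 6D Schwarzschild black holes. With further astrophysical assumptions, pulsars in the Galactic bulge strengthen the limits by a factor of 20.
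\end{abstract}

\maketitle

\section{Introduction}

The swampland program asks which low-energy theories admit a completion in quantum gravity~\cite{Vafa}. One of its central conjectures ties a small vacuum energy to a tower of light states~\cite{OV,LPV}. When applied to the observed dark energy, it leads to the dark dimension: a compact direction of radius $R\sim 1~\um$, transverse to a brane that carries the Standard Model~\cite{MVV}. A variant has two such directions~\cite{AAL6}. Torsion balances require $R<30~\um$~\cite{Lee}, and a recent study of Kaluza-Klein graviton decays argues that a flat dark dimension must have $R\alt 0.2~\um$~\cite{Langhoff}. We therefore keep $R$ as a free parameter.

A black hole smaller than the compact space has a larger horizon and a lower temperature than a 4D black hole of equal mass~\cite{ADM}. Anchordoqui, Antoniadis, and L\"ust used this to argue that primordial black holes (PBHs) could be all of the dark matter for $10^{14}\alt\mbh/{\rm g}\alt10^{21}$, three orders of magnitude below the 4D threshold~\cite{AAL}. Later work has moved the lower edge by many orders of magnitude, according to what is assumed about evaporation.

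Here we obtain a lower edge from absorption. The energy per unit mass that a black hole loses in crossing a star is proportional to its horizon area divided by its mass. In 4D this ratio vanishes for light black holes. With one extra dimension it is constant, and with two it grows. Light PBHs are also more numerous, so they are captured often, and a single one destroys a neutron star.

In Sec.~\ref{s2} we review the existing mass windows and earlier work on capture. In Sec.~\ref{s3} we bound the drag, and in Sec.~\ref{s4} the capture rate. In Sec.~\ref{s5} we follow a captured black hole until the star is consumed. Section~\ref{s6} contains the limits on the dark matter fraction, and Sec.~\ref{s7} our conclusions. As in~\cite{AAL}, we take the black holes to stay on the brane and neglect the gravitational field of the brane itself. We also assume that they absorb matter classically. We set $\hbar=c=1$, except in numerical values.

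\section{Higher-Dimensional Black Holes as a Dark Matter Candidate}
\label{s2}

Let $\fpbh$ be the fraction of the dark matter in PBHs, which we take to have a common mass $\mbh$. In 4D, evaporation and microlensing allow $\fpbh=1$ roughly between $10^{17}$ and $10^{21}$~g~\cite{Carr}. With $n$ dark dimensions, the following lower edges have been proposed.

{\it (i)} For $n=1$, a reanalysis of gamma-ray limits moved the edge of~\cite{AAL} to $10^{15}$~g~\cite{AALmore}. For near-extremal black holes it is about $10^5$~g~\cite{AALne,AALmore}.

{\it (ii)} For $n=2$, the edge is $10^{8}$~g~\cite{AAL6}, or about a gram near extremality~\cite{LP}. Evaporation signals and a production mechanism for $n\geq2$ were studied in~\cite{Friedlander}.

{\it (iii)} If the memory burden effect~\cite{Dvali} slows evaporation, much lighter black holes survive~\cite{EK1,LP}.

{\it (iv)} Black holes that have left the brane are allowed above about $10^{11}$~g~\cite{bulk}; see also~\cite{AV}. Our limits will not apply to them.

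Capture of 4D PBHs by neutron stars was proposed as a constraint in~\cite{CPT}, but at measured dark matter densities the rate is far too small~\cite{MC,GST}. Giddings and Mangano showed that a higher-dimensional black hole stopped inside a neutron star consumes it rapidly~\cite{GM}.

The closest work to ours is that of Ettengruber and K\"uhnel~\cite{EK2}, who applied neutron star survival to higher-dimensional PBH dark matter. They count the black holes that arrive during core collapse at the typical halo speed. Trapping then requires a fractional mass gain $\delta M/\mbh\agt10^{-6}$ in one crossing, and they identify a surviving range around $10^{10}$~g. For $R=1~\um$, their estimate of the mass gain gives $\delta M/\mbh\sim5\times10^{-11}$ when $n=1$, so their condition is never met. When $n=2$ it fails above about $10^{12}$~g. We will show that the slow tail of the halo, collected over the life of the star, gives a strong limit in both cases.

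For a flat compact space of volume $(2\pi R)^n$, the metric induced on the brane at $r\ll R$ is~\cite{MP}
\begin{equation}
ds^2=-U\,dt^2+\frac{dr^2}{U}+r^2d\Omega_2^2\,,\qquad U=1-\left(\frac{r_s}{r}\right)^{n+1},
\end{equation}
where, in terms of the 4D Newton constant $G$,
\begin{equation}
r_s^2=\frac{16}{3}\,G\mbh R\quad(n=1)\,,\qquad r_s^3=6\pi G\mbh R^2\quad(n=2)\,.
\label{rs}
\end{equation}
We also allow a charge under a bulk gauge field that does not couple to ordinary matter. Then $U=[1-(r_h/r)^{n+1}][1-(r_-/r)^{n+1}]$, with $r_h^{n+1}+r_-^{n+1}=r_s^{n+1}$ and $r_-\leq r_h$. For any charge, the outer horizon $r_h$ and the exterior metric satisfy
\begin{equation}
U\leq1-x\,,\qquad x\equiv\left(\frac{r_h}{r}\right)^{n+1},\qquad \eta\equiv\frac{r_h^2}{r_s^2}\geq2^{-2/(n+1)}\,.
\label{Ubound}
\end{equation}
Extremality switches off the temperature, but it reduces the horizon area on the brane, $A=4\pi r_h^2$, by at most a factor of two.

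\section{Energy Loss of Brane Black Holes in Dense Matter}
\label{s3}

Consider a cold, static star with metric $-e^{2\Phi}dt^2+e^{2\lambda}dr^2+r^2d\Omega_2^2$, energy density $\rho$, pressure $P$, and enthalpy density $w=\rho+P$. A black hole crosses it with local speed $v$ and Lorentz factor $\gamma$, and we write $u=\gamma v$. Its energy per unit mass, $E=\gamma e^{\Phi}$, is constant in the absence of drag. We define a drag coefficient $\kappa$ by
\begin{equation}
-\frac{d\ln E}{d\tau}=\kappa\,\frac{A}{\mbh}\,w\,u^2\,,
\label{loss}
\end{equation}
where $\tau$ is proper time. A drag force $F$ in the rest frame of the black hole gives $d\gamma/d\tau=-uF/\mbh$, so (\ref{loss}) is equivalent to $F=\kappa Aw\gamma^2v$. We need a lower bound on $\kappa$.

\subsection{Drag in collisionless matter}

A particle approaching the black hole with speed $v_p$, Lorentz factor $\gamma_p$, and impact parameter $b$ obeys
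\begin{equation}
\dot r^2=\gamma_p^2-U\left(1+\frac{\gamma_p^2v_p^2b^2}{r^2}\right).
\end{equation}
It is absorbed if this is positive for all $r>r_h$. The cross section is therefore
\begin{equation}
\sigma=\pi\min_{r>r_h}\,r^2\left[1+\frac{1-U}{v_p^2\,U}\right].
\end{equation}
For a neutral 5D black hole this is the known result $\pi r_s^2(1+1/v_p)^2$~\cite{GF}. In general, (\ref{Ubound}) and the inequality of arithmetic and geometric means give
\begin{equation}
\sigma v_p\geq2\pi r_h^2\min_{0<x<1}x^{-2/(n+1)}\sqrt{\frac{x}{1-x}}=\kappa_nA\,,
\label{sv}
\end{equation}
with
\begin{equation}
\kappa_1=1\,,\qquad\kappa_2=\frac{2^{1/3}}{\sqrt3}\simeq0.73\,.
\end{equation}
The minima lie at $x=1/2$ and $x=1/4$. This bound holds at every speed.

Let the gas stream along $+z$, with a distribution $g$ that is a non-increasing function of the energy in the gas frame, $\gamma(p^0-vp^z)$. This includes a degenerate Fermi gas. The force on the black hole is
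\begin{equation}
F=\int d^3p\;g\,(\sigma+\sigma_{\rm tr})\,v_p\,p^z\,,
\end{equation}
where $\sigma_{\rm tr}\geq0$ is the momentum transfer cross section of the particles that escape. For $p^z>0$ we have $g(p^z)\geq g(-p^z)$, so the angular integral of $g\,p^z$ is non-negative at each $|\bm p|$. We may then apply (\ref{sv}) under the integral and obtain
\begin{equation}
F\geq\kappa_nA\,T^{0z}=\kappa_nA\,w\gamma^2v\,.
\end{equation}
Hence $\kappa\geq\kappa_n$.

\subsection{Drag in a fluid}

Now take a perfect fluid whose flow is stationary in the frame of the black hole. Shocks are allowed. Let $n_b$ be the baryon density, $h$ the enthalpy per baryon, and $V^\alpha$ the four-velocity. Upstream, $n_b=n_\infty$ and $h$ equals the chemical potential $\mu$, so that $w=\mu n_\infty$.

The Bernoulli constant $-hV_t=\gamma\mu$ is conserved along streamlines and across stationary shocks. Absorbing $dN_b$ baryons therefore adds $d\mbh=\gamma\mu\,dN_b$ to the mass~\cite{PSST}. In ingoing coordinates $V^r=V_t$ on the horizon, so the baryon flux per unit area there is $\gamma\mu\,n_b/h$. It follows that
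\begin{equation}
\frac{d\mbh}{d\tau}=\chi\,A\,w\,\gamma^2\,,\qquad \chi\equiv\frac{\langle n_b/h\rangle_{\rm horizon}}{n_\infty/\mu}\,.
\label{mdot}
\end{equation}

To convert accretion into drag we use energy conservation. A cold, stable star minimizes its energy at fixed baryon number, and removing one baryon lowers that minimum by $\mu e^\Phi$, which is uniform throughout the star~\cite{HTWW}. Any heat, oscillation, or radiation produced by the passage costs additional energy. Over one passage, therefore,
\begin{equation}
\Delta(\mbh E)\leq\int\mu e^{\Phi}dN_b=\int\frac{E}{\gamma^2}\,d\mbh\,.
\end{equation}
To first order in the small mass gain, this reads $-\Delta\ln E\geq\int v^2\,d\mbh/\mbh$. By (\ref{mdot}), the loss is at least that given by (\ref{loss}) with $\kappa=\chi$.

For cold matter the sound speed satisfies $c_s^2=d\ln h/d\ln n_b\leq1$, so $n_b/h$ does not decrease under compression. Thus $\chi\geq1$ whenever the fluid reaches the horizon adiabatically compressed. We can prove $\chi\geq1$ in two limits.

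{\it (i) Slow motion, any causal equation of state.} As $v\to0$ the accretion rate is that of smooth radial flow, for which
\begin{equation}
\frac{dN_b}{d\tau}=4\pi r^2n_b|V^r|\,,\qquad h^2\left[U+(V^r)^2\right]=\mu^2\,.
\end{equation}
At large radii $(V^r)^2\propto r^{-4}$ is smaller than $1-U$, so $h>\mu$. If this remains true down to the horizon, then $\chi\geq1$. Otherwise $h=\mu$ at some radius. There $n_b=n_\infty$ and $(V^r)^2=1-U\geq(r_h/r)^4$, so $dN_b/d\tau\geq An_\infty$. In either case
\begin{equation}
\frac{d\mbh}{d\tau}\geq A\,w\,.
\label{grow}
\end{equation}
A minimum accretion rate for stiff polytropes in 4D was found in~\cite{RBS}.

{\it (ii) Any speed, the stiffest equation of state.} For $P=\rho$ the ratio $n_b/h$ is constant, so $\chi=1$. This is the analogue of the 4D result of Petrich, Shapiro, and Teukolsky~\cite{PST}.

For $n=1$ the flow in case {\it (ii)} can be written down explicitly, even for a neutral black hole that rotates along the brane. The induced metric has the Kerr-Schild form $g^{\alpha\beta}=\eta^{\alpha\beta}-Hk^\alpha k^\beta$, with $\det g=-1$, $H=r_s^2/\Sigma$, and $\Sigma=r^2+a^2\cos^2\theta$, where $a$ is the spin parameter~\cite{MP}. The null vector $k=\partial_r$ is tangent to affinely parametrized straight lines. The volume element in these spheroidal coordinates is $\Sigma\sin\theta$, so $Hk$ is divergence free. The Cartesian coordinates $X^\beta$ are therefore harmonic:
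\begin{equation}
\Box X^\beta=-k^\beta\partial_\alpha(Hk^\alpha)-Hk^\alpha\partial_\alpha k^\beta=0\,.
\end{equation}
A stiff potential flow obeys $hV_\alpha=\partial_\alpha\psi$ and $\Box\psi=0$. Hence $\psi=\mu W_\alpha X^\alpha$ is an exact solution, where $W$ is the upstream four-velocity. It is regular on the horizon, and $h^2=\mu^2[1+H(k\cdot W)^2]$ is positive everywhere. Its baryon current $n_\infty[W^\alpha-Hk^\alpha(k\cdot W)]$ carries an inward flux $4\pi r_s^2n_\infty\gamma$ through a large sphere. In this case the accretion rate, and with it the drag bound, is independent of the spin.

\subsection{Range of validity}

A black hole crosses a neutron star at $v\simeq0.6$--$0.7$. Nuclear matter at this speed lies between the cases just treated, and we have not proved the bound for every intermediate flow. Our working assumption is
\begin{equation}
\kappa\geq\kappa_n\,.
\label{hyp}
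\end{equation}
It amounts to the collisionless approximation used for 4D capture~\cite{CPT}, with all dynamical friction discarded. The 4D simulations of~\cite{Ewell} support it: every drag rate in their Table~I, subsonic or supersonic, corresponds to $\kappa>1$. Ideal hydrodynamics has no intrinsic length, so a correction to $\kappa$ would not depend on $\mbh$. We keep $\kappa$ explicit below.

We restrict attention to $2~{\rm fm}\leq r_h\ll R$. At least ten nucleon partial waves are then absorbed, so geometric optics applies. Moreover, the Hawking temperature is at most $(n+1)/(4\pi r_h)\leq24$~MeV. Radiation at this temperature has an energy density of only $10^{-3}$ times the mean stellar density, so emission cannot compete with absorption, whether or not it is suppressed. For $n=1$ the restriction means $\mbh\geq10^6\,(\um/\eta R)$~g. For $n=2$ we take $\mbh\agt1$~g, which also keeps the loss per passage small.

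The properties of the black hole enter through one dimensionless number,
\begin{equation}
\xi\equiv\frac{3\kappa\,r_h^2}{16\,G\mbh\,(1~\um)}=
\begin{cases}
\kappa\eta\,(R/\um)\,,&n=1\,,\\[1mm]
316\,\kappa\eta\,(R/\um)^{4/3}\,(\mbh/10^{17}\,{\rm g})^{-1/3}\,,&n=2\,.
\end{cases}
\label{xi}
\end{equation}
For comparison, a 4D black hole has $\xi\simeq6\times10^{-10}\,\kappa\,(\mbh/10^{15}\,{\rm g})$.

\section{Capture Rate in a Neutron Star}
\label{s4}

Halo black holes have $E\simeq1$. An orbit with angular momentum $\ell$ per unit mass then satisfies
\begin{equation}
e^{2\lambda}\left(\frac{dr}{d\tau}\right)^2=u^2-\frac{\ell^2}{r^2}\,,\qquad u^2=e^{-2\Phi}-1\,.
\end{equation}
Let $M_*$ and $R_*$ be the mass and radius of the star, $C=GM_*/R_*$ its compactness, and $m(r)$ the enclosed mass. We take $\rho$ to be non-increasing and $ru$ to be increasing in $r$.\footnote{The second condition is $r\Phi'<v^2$. Since $v^2\geq2Gm/r$ and $4\pi r^3\rho\leq3m$, it holds if $3P/\rho+4Gm/r<1$. Realistic stars of the compactness used below satisfy this.} The orbit meets the star if $\ell^2<\ell_*^2=2CR_*^2/(1-2C)$. By (\ref{loss}), its energy per unit mass then drops by
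\begin{equation}
\epsilon(\ell)=\frac{2\kappa A}{\mbh}\int_{r_{\rm min}}^{R_*}\frac{w\,u^2e^{\lambda}\,dr}{\sqrt{u^2-\ell^2/r^2}}\,.
\end{equation}

Let ${\cal F}$ be the number of PBHs per unit volume and per unit velocity volume, averaged over directions in the frame of the star. Those with asymptotic speed $v_\infty$ and impact parameter $b$ arrive at the rate
\begin{equation}
{\cal F}\,(4\pi v_\infty^2dv_\infty)\,v_\infty\,\pi\,db^2=4\pi^2{\cal F}\,dE\,d\ell^2\,.
\label{flux}
\end{equation}
They become bound if $E-1<\epsilon(\ell)$. The captured speeds are small, so we first treat ${\cal F}$ as constant. The capture rate is then ${\cal F}Q$, with $Q=4\pi^2\int\epsilon\,d\ell^2$. We exchange the order of integration, as in the theory of particle capture~\cite{Gould87}. Using $\int_0^{r^2u^2}d\ell^2\,(u^2-\ell^2/r^2)^{-1/2}=2r^2u$, we find
\begin{equation}
Q=\frac{4\pi\kappa A}{\mbh}\int_0^{R_*}w\,u^3\,e^\lambda\,4\pi r^2dr\;\geq\;\frac{4\pi\kappa A}{\mbh}\int_0^{M_*}u^3\,dm\,.
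\label{Q}
\end{equation}

The last integral can be bounded without knowing the equation of state. Put $y=r/R_*$. A non-increasing density implies $m\geq M_*y^3$, and so
\begin{equation}
\Phi'=\frac{G(m+4\pi r^3P)}{r(r-2Gm)}\geq\frac{GM_*r}{R_*^3}\,.
\end{equation}
We integrate inward from $e^{2\Phi(R_*)}=1-2C$ and use $e^z\geq1+z$ to obtain
\begin{equation}
u^2\geq\frac{1+C(1-y^2)}{1-2C}-1=\frac{C\,(3-y^2)}{1-2C}\,.
\end{equation}
Since $y^2\leq(m/M_*)^{2/3}$, the mass average of $y^2$ is at most $3/5$. Jensen's inequality, $\langle u^3\rangle\geq\langle u^2\rangle^{3/2}$, now gives
\begin{equation}
Q\geq4\pi\kappa A\,\frac{M_*}{\mbh}\left[\frac{12\,C}{5\,(1-2C)}\right]^{3/2}.
\label{Qbound}
\end{equation}

Our benchmark is the isolated millisecond pulsar J0030+0451, about 0.3~kpc from the Sun. X-ray observations give $M_*\simeq1.4\,M_\odot$ and $R_*\simeq13$~km~\cite{NICER}, so $C=0.159$ and $\ell_*=2.7\times10^{16}~{\rm cm^2/s}$. Then
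\begin{equation}
Q\geq5.9\times10^{45}\,\xi~\frac{\rm cm^6}{\rm s^4}\,,\qquad
\bar\epsilon\equiv\frac{Q}{4\pi^2\ell_*^2}\geq21\,\xi~\frac{\rm km^2}{\rm s^2}\,,
\label{num}
\end{equation}
where $\bar\epsilon$ is the mean loss per passage. A typical passage binds any black hole that approaches more slowly than $6.5\sqrt\xi$~km/s.

We use a Maxwellian halo with most probable speed $v_0=230$~km/s and density $\rho_{\rm DM}=0.4~{\rm GeV/cm^3}$~\cite{deSalas}. For a star moving through it at speed $v_0$,
\begin{equation}
{\cal F}=\frac{\fpbh\,\rho_{\rm DM}}{\mbh}\,\frac{e^{-1}}{\pi^{3/2}v_0^3}\times e^{-s^2}\,\frac{\sinh2s}{2s}\,,\qquad s=\frac{v_\infty}{v_0}\,.
\label{F}
\end{equation}
The last factor is approximately $1-s^2/3$, and it lowers the rate on a given orbit by the fraction $\epsilon/(3v_0^2)$. For $\xi\leq100$ this is less than 10\%, even on an orbit that loses six times the mean in (\ref{num}). Increasing the drag only enlarges the captured set, so for $\xi>100$ we may conservatively set $\xi=100$.

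\section{Orbital Decay and Growth by Accretion}
\label{s5}

The first bound orbit is very wide. In 4D, the long return time and the Galactic tide prevent light black holes from sinking into the star~\cite{CPT,MC,Holst}. We must check both effects.

Let us count only those black holes that leave their first passage with a binding energy per unit mass of at least $\epsilon_0=1~{\rm km^2/s^2}$. This replaces $\int\epsilon\,d\ell^2$ by $\int\max(\epsilon-\epsilon_0,0)\,d\ell^2$, which is at least $\ell_*^2(\bar\epsilon-\epsilon_0)$. By (\ref{num}), the cost is at most the substitution
\begin{equation}
\xi\to\xi-0.05\,.
\label{cut}
\end{equation}
While the orbit is wide, each later passage removes the same amount $\epsilon(\ell)\geq\epsilon_0$. After $j$ passages the semimajor axis and period are therefore at most $a_0/j$ and $T_0/j^{3/2}$, where
\begin{equation}
a_0=\frac{GM_*}{2\epsilon_0}\simeq620~{\rm AU}\,,\qquad T_0=\frac{2\pi GM_*}{(2\epsilon_0)^{3/2}}\simeq1.3\times10^4~{\rm yr}\,.
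\end{equation}
The wide orbits take at most $\zeta(3/2)\,T_0\simeq3\times10^4$~yr in total. The final orbits last about a millisecond each and add a negligible time.

The Galactic tide is dominated by the vertical acceleration $-\nu^2z$, with $\nu^2=4\pi G\times0.1\,M_\odot/{\rm pc}^3$. Its torque per unit mass is at most $\nu^2r^2/2$. On a nearly radial orbit, the time average of $r^2$ is $5/2$ times the squared semimajor axis. Summing over all orbits gives
\begin{equation}
|\Delta\ell|\leq\frac54\,\zeta(7/2)\,\nu^2a_0^2\,T_0\simeq0.01\,\ell_*\,.
\end{equation}
A star of mass $m_s$ passing at distance $d$ with speed $v_s$ changes $\ell$ by at most about $2Gm_sr^2/(v_sd^2)$. For a stellar number density $n_s$, the closest passage expected during one orbit has $\pi d^2n_sv_sT_0=1$. This gives $2\pi Gm_sn_sr^2T_0$, which is no larger than the tidal estimate. The orbits we have kept thus continue to cross the star.

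Once inside, the black hole grows at least as fast as (\ref{grow}). The central value of $w$ exceeds the mean density, $3\times10^{14}~{\rm g/cm^3}$. For $n=1$ the growth is exponential, with a time constant of at most
\begin{equation}
\frac{\mbh}{Aw}=\frac{3}{64\pi\,\eta\,GRw}\leq2.6\,\frac{\um}{\eta R}~{\rm days}\,.
\end{equation}
For $n=2$ it is faster. About 40 $e$-folds take a black hole from $10^6$~g to the mass $3R/(16G)\simeq2.5\times10^{23}(R/\um)$~g, at which $r_s\sim R$. It then becomes four-dimensional, with $A\simeq16\pi G^2\mbh^2$, and (\ref{grow}) gives a remaining time of about $(16\pi G^2\mbh w)^{-1}\simeq20\,(\um/R)$~days. Studies of the 4D problem find that stellar rotation does not stop the growth~\cite{KT,EL}. In agreement with~\cite{GM}, the star is destroyed in a time negligible compared with its age.

\section{New Limits on the Dark Matter Fraction}
\label{s6}

Combining (\ref{num}), (\ref{F}), and (\ref{cut}), the expected number of fatal captures in a star of age $t_*$ is
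\begin{equation}
N\agt\fpbh\,(\xi-0.05)\,\frac{3.6\times10^{15}~{\rm g}}{\mbh}\left(\frac{\rho_{\rm DM}}{0.4~{\rm GeV/cm^3}}\right)\left(\frac{t_*}{5~{\rm Gyr}}\right).
\label{N}
\end{equation}
For an extended mass function, one sums this expression over masses. The spin-down age of J0030+0451 is close to 8~Gyr~\cite{Lommen}. Since spin-down ages can overestimate true ages, we adopt $t_*=5$~Gyr.

The star survives with probability $e^{-N}$, and we require $N<3$, which corresponds to 95\% confidence. This treats the pulsar as typical. Even if it were the lone survivor of some $10^9$ Galactic neutron stars, we would need $N<24$, and the limits on $\fpbh$ would weaken only by a factor of 8.

\subsection{Limit for $\bm{n=1}$}

In this case $\xi$ does not depend on the mass, and
\begin{equation}
\fpbh\alt\frac{\mbh}{1.2\times10^{15}~{\rm g}}\left(\kappa\eta\,\frac{R}{\um}-0.05\right)^{-1},
\label{main1}
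\end{equation}
provided the bracket is positive.

For near-extremal black holes with $R=1~\um$, we have $\kappa\eta\geq1/2$, and $\fpbh=1$ is excluded for
\begin{equation}
2\times10^6\alt\mbh/{\rm g}\alt5\times10^{14}\,.
\end{equation}
This removes eight orders of magnitude from the window of~\cite{AALne,AALmore,LP}. The lower end is set only by our restriction $r_h\geq2$~fm. Neutral black holes stabilized by the memory burden are excluded from $10^6$ to $10^{15}$~g at the same radius. At $10^{10}$~g they can make up no more than $10^{-5}$ of the dark matter.

For ordinary Schwarzschild black holes, the comparison with evaporation must be made at equal $R$. The edge of $10^{15}$~g in~\cite{AALmore} was computed for a 5D Planck scale $(8\pi GR)^{-1/3}=10^{10}$~GeV, which corresponds to $R\simeq10^{-3}~\um$. The Hawking power per unit mass scales as $1/(\mbh^2R)$, so the evaporation edge falls as $R$ grows. Holding this power fixed gives a rough estimate of $3\times10^{13}(\um/R)^{1/2}$~g. The edge from (\ref{main1}) rises with $R$. It reaches $10^{15}$~g at $R=1~\um$ and exceeds the published edge at all larger radii.

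\subsection{Limit for $\bm{n=2}$}

Here (\ref{Ubound}) and (\ref{hyp}) give $\kappa\eta\geq0.45$ for any charge. Take $0.1\alt R/\um\leq1$. By (\ref{xi}), every mass up to $10^{17}(R/\um)$~g then has $\xi>100\,(R/\um)$. We insert this value in (\ref{N}) and include the 10\% correction from (\ref{F}). The result is $N\agt3.2\,\fpbh\,(10^{17}\,{\rm g}/\mbh)(R/\um)$, or
\begin{equation}
\fpbh\alt\frac{\mbh}{10^{17}~{\rm g}}\,\frac{\um}{R}\,.
\label{main2}
\end{equation}
For two micron-size dimensions, the lower edge moves from $10^8$~g~\cite{AAL6,LP} to $10^{17}$~g. The near-extremal and memory-burdened windows are closed between a gram and $10^{17}$~g.

\subsection{Pulsars in the Galactic bulge}

Dynamical models of the bulge give a mass of $1.85\times10^{10}M_\odot$ in the central $4.4\times2.8\times2.4~{\rm kpc}^3$, of which about 17\% is dark~\cite{Portail}. This is a mean dark matter density of $4~{\rm GeV/cm^3}$. The bulge cluster Terzan~5 contains dozens of millisecond pulsars~\cite{Prager}, and its main stellar population is about 12~Gyr old~\cite{Ferraro}.

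Companions and close encounters invalidate the estimates of Sec.~\ref{s5} for these pulsars. Such perturbations, however, scatter orbits into the star as well as out of it, as Liouville's theorem requires~\cite{Gould91,MC,Oncins}. The measure in (\ref{flux}) also applies to bound orbits. We may therefore evaluate the inward flux ${\cal F}Q$ at $1-E=10^{-3}$, where the orbit is only $10^3$~km in size and perturbers are irrelevant. Conservative forces preserve ${\cal F}$ along a trajectory, and up to this point the drag has changed it only by a fraction of order $1-E$. The rate is thus unchanged, provided that these orbits, traced backward, join a steady halo at speeds well below $v_0$ relative to the cluster. This is plausible, since cluster velocities are tens of km/s, but it is an additional assumption.

With $t_*=10$~Gyr and the same halo velocities, $N$ increases by a factor of 20. For $n=1$, an all-dark-matter interpretation then requires
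\begin{equation}
\mbh\agt2.4\times10^{16}\,\kappa\eta\,(R/\um)~{\rm g}\,.
\end{equation}
For neutral black holes and $R\agt4~\um$, none of the three orders of magnitude gained in~\cite{AAL} remains. Table~\ref{tab} collects the results.

\begin{table}[h]
\caption{Lower edge of the window with $\fpbh=1$, in grams, for neutral black holes on the brane and $\kappa=\kappa_n$. Charge lowers each entry by a factor of at most three. The last column relies on the additional assumptions made for the bulge.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$ & $R/\um$ & Nearby pulsar & Bulge pulsars\\
\hline
1 & 0.2 & $2\times10^{14}$ & $5\times10^{15}$\\
1 & 1 & $1\times10^{15}$ & $2\times10^{16}$\\
1 & 10 & $1\times10^{16}$ & $2\times10^{17}$\\
1 & 30 & $3\times10^{16}$ & $7\times10^{17}$\\
2 & 1 & $1\times10^{17}$ & $2\times10^{18}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}
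\label{s7}

The large horizon that makes a higher-dimensional black hole long-lived also makes it easy to capture. We have bounded the drag on such a black hole, obtained the bound (\ref{Qbound}) on its capture rate, and checked that a captured black hole goes on to destroy the star. The survival of old pulsars then gives the limits (\ref{main1}) and (\ref{main2}). For one dark dimension, PBH dark matter on the brane must be heavier than about $10^{15}(R/\um)$~g. For two of micron size it must be heavier than $10^{17}$~g, which is essentially the 4D threshold. Neither extremality nor the memory burden lowers these edges appreciably, because both act on emission.

The limits rest on the drag assumption (\ref{hyp}), a smooth Maxwellian halo, and the adopted pulsar age. Equation~(\ref{N}) shows how they scale with each input. They do not cover black holes in the bulk, or those below the minimum masses given in Sec.~\ref{s3}, and we have treated spin only for the stiff fluid with $n=1$.

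A hydrodynamic calculation with a nuclear equation of state would fix $\kappa$, and we expect it to strengthen the limits, since we have discarded all shock dissipation. The limits also grow in proportion to the dark matter phase-space density. A single old pulsar in a dwarf spheroidal galaxy would therefore probe much of the window that remains.

\end{document}
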